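\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Sharp thresholds for BEC in the interacting KL-model]{Sharp thresholds for Bose--Einstein condensation in the interacting random Kac--Luttinger model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider ground states of $N$ bosons at fixed density among hard Poissonian obstacles in dimension $d\ge2$, interacting through a repulsive finite-range potential $g_NW$. For every intensity of the obstacles, we show that condensation is of type I if $g_N\lesssim N^{-1}(\ln N)^{-2/d}$ and of type III if $N^{-1}(\ln N)^{-2/d}\ll g_N\ll1$, while generalized condensation is absent if $g_N$ stays away from zero. Throughout the type-III regime, no one-particle state at all, localized or not, is macroscopically occupied. We also prove that the spectral gap of the one-particle Hamiltonian is at most of order $(\ln N)^{-1-2/d}$ in probability, which matches Sznitman's lower bound.
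\end{abstract}

\maketitle

\section{Introduction}
\noindent
This paper is about the effect of a weak repulsion on Bose--Einstein condensation (BEC) in a random medium. We work with the model of Kac and Luttinger \cite{KL73,KL74} (KL-model), in which bosons move between hard balls centered at the points of a Poisson process. Low-energy one-particle states live in rare regions that are almost free of obstacles. Without interaction, the condensate occupies only the lowest of these states. Sznitman \cite{Szn23} proved this by combining a criterion from \cite{KPS20} with a lower bound of order $(\ln N)^{-1-2/d}$ on the spectral gap. He expected this to be the true order of the gap, but left the upper bound open.

For the interacting gas at zero temperature, Boccato, Kerner and Pechmann \cite{BKP24} obtained condensation into a Hartree minimizer for pair potentials $w_N$ with $\|w_N\|_1$ at most a small multiple of $N^{-1}(\ln N)^{-2/d}$. The work closest to ours is that of Boccato, Kerner, Pechmann and Spitzer \cite{BKPS26}, see also \cite{BKPS25}. They prove generalized BEC if $\|w_N\|_1\ll(\ln N)/N$ or $\|w_N\|_\infty\ll1/N$, and they exclude condensation into sufficiently localized states for stronger interactions. From this they obtain a transition to type-III BEC, where the low-lying eigenstates are macroscopically occupied together but not individually. Their example requires that the vacancy set does not percolate, and it uses a potential whose range grows like $\ln N$. Related results hold at positive temperature \cite{KP23} and in one dimension \cite{SW16,KPS19}.

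Three questions remain. Where exactly is the transition? Does it also occur in the percolation regime? And can there be a condensate in a state that is spread over many distant regions, a possibility left open in \cite{BKPS26}? The last question concerns phase coherence, so it cannot be decided from the particle density. The physics literature predicts a glassy state made of mutually incoherent fragments \cite{FWGF89,LCB07,FNP09}.

We answer these questions for $w_N=g_NW$ with $g_N\to0$. After Sections~\ref{s:model} and~\ref{s:prel}, which contain the model and some tools, Theorem~\ref{t:gap} in Section~\ref{s:gap} gives the upper bound on the spectral gap. Section~\ref{s:aux} studies a single fragment. We compute the energy needed to add one particle, with an error smaller than the spacing of these energies, and we show that it is sensitive to the disorder. As a result, a typical fragment cannot exchange a particle with its surroundings. In Section~\ref{s:abs} this leads to our main result, Theorem~\ref{t:main}: the largest occupation number of any one-particle state is $o(N)$ in probability whenever
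\[
\frac1{N(\ln N)^{2/d}}\ll g_N\ll1 .
\]
Section~\ref{s:gen} shows that this is exactly the range of type-III BEC (Corollary~\ref{c:III}). Section~\ref{s:fin} compares the results with earlier ones and says what remains open.

\section{The interacting random Kac--Luttinger model}\label{s:model}
\noindent
Fix $d\ge2$ and arbitrary $\nu,r,\rho>0$. We write $B_a(x)$ for the closed ball of radius $a$ and $Q_a(x)$ for the open cube of side $a$ centered at $x$, omitting $x$ if $x=0$. Let $\omega\subset\RR^d$ be a Poisson point process of intensity $\nu$. For a bounded open set $U$ put
\[
U^\omega:=U\setminus\bigcup_{y\in\omega}B_r(y).
\]
Let $\lambda_j(U)=\lambda_j(U,\omega)$ be the eigenvalues of the Dirichlet Laplacian on $U^\omega$, in increasing order and with multiplicity. They are $+\infty$ if $U^\omega=\emptyset$.

Let $W\ge0$ be even, bounded, compactly supported, and bounded below by a positive constant near the origin. For $g\ge0$, let $E_k(U)$ be the ground state energy of
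\[
H_k=-\sum_{i=1}^k\Delta_i+g\sum_{1\le i<j\le k}W(x_i-x_j)
\]
on the symmetric subspace of $L^2((U^\omega)^k)$ with Dirichlet boundary conditions, and let $E_0(U)=0$.

Our system consists of $N$ particles in $\Lambda_N:=Q_{L_N}$, $L_N=(N/\rho)^{1/d}$, with coupling $g=g_N$. Let $\Psi_N$ be any measurably chosen normalized ground state and $\varrho_N$ its one-particle density matrix, with trace one. (Set $\varrho_N=0$ if $\Lambda_N^\omega=\emptyset$.) The operator norm $\|\varrho_N\|$ is the largest fraction of particles in a single state. We write $e_N^j=\lambda_j(\Lambda_N)$, choose orthonormal eigenfunctions $\varphi_N^j$, and define the occupation numbers $n_N^j:=N\la\varphi_N^j,\varrho_N\varphi_N^j\ra$.

Constants $c,C>0$ may depend on $d,\nu,r,\rho,W$ and on auxiliary constants fixed along the way. They never depend on $\omega$, $g$, particle numbers, or the parameters $R,K$ below. We write $a_N\ll b_N$ for $a_N/b_N\to0$, $a_N\lesssim b_N$ for $a_N\le Cb_N$, and $a_N\sim b_N$ for $a_N\lesssim b_N\lesssim a_N$. Unmarked norms of functions are $L^2$-norms.

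\section{Preliminaries}\label{s:prel}
\noindent
We use three standard facts. First, $H^1_0(U^\omega)$ consists of the functions in $H_0^1(U)$ that vanish almost everywhere on the obstacles; all such functions are extended by zero. Second, $E_k(U)$ is also the lowest energy without symmetry constraint, so trial states need not be symmetric. Third, let $\chi_i$ be real Lipschitz functions supported in open sets $U_i$, with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le\eta$. The IMS formula and the min-max principle give
\begin{equation}\label{e:IMS}
\begin{gathered}
\|\nabla f\|^2\ge\sum_i\|\nabla(\chi_if)\|^2-\eta\|f\|^2,\\
\#\{j:\lambda_j(U)\le s\}\le\sum_i\#\{j:\lambda_j(U\cap U_i)\le s+\eta\}.
\end{gathered}
\end{equation}
For the cover by the cubes $Q_a(z)$, $z\in\frac a2\ZZ^d$, one can take $\eta=C_0a^{-2}$ with $C_0=C_0(d)$.

The first lemma shows that enlarging all obstacles by $\delta$ has a cost linear in $\delta$, whatever the configuration. Let $\bar u(x)$ denote the mean of $u$ over $B_{5r}(x)$.

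\begin{lemma}\label{l:sub}
Let $0\le u\in H_0^1(U^\omega)$ be normalized with $-\Delta u\le mu$ in $U^\omega$, where $0<m\le1$. Then $\|u\|_\infty^2\le Cm^{d/2}$ and, for $0\le\delta\le r$,
\[
u(x)\le C\delta\,\bar u(x)\qquad\text{if }\dist(x,\omega)\le r+\delta .
\]
Hence $u_\delta:=(u-C\delta\bar u)_+\in H_0^1(U)$ vanishes on $B_{r+\delta}(y)$ for all $y\in\omega$, and
\[
\|u-u_\delta\|\le C\delta,\qquad\|\nabla u_\delta\|\le(1+C\delta)\|\nabla u\| .
\]
\end{lemma}

\begin{proof}
Since $u\ge0$, its extension by zero satisfies $-\Delta u\le mu$ weakly in $\RR^d$. The local maximum principle gives $\sup_{B_{2a}(y)}u\le Ca^{-d}\int_{B_{3a}(y)}u$ for all $y$, both for $a=m^{-1/2}$ and for $a=r$. The first choice gives the bound on $\|u\|_\infty$.

Let $y\in\omega$ and $S=\sup_{B_{2r}(y)}u$. On the annulus $r<|x-y|<2r$, let $\psi$ solve $-\Delta\psi=1$ with value $0$ on the inner and $1$ on the outer sphere. By comparison, $u(x)\le S\psi(x)\le CS(|x-y|-r)$ there. Moreover $S\le C\bar u(x)$, because $B_{3r}(y)\subset B_{5r}(x)$. The last assertions follow from $\|\bar u\|\le1$ and $\|\nabla\bar u\|\le\|\nabla u\|$.
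\end{proof}

Tile $\RR^d$ by cubes of a fixed small side, called \emph{cells}, such that $W(x-y)\ge c$ whenever $x,y$ lie in the same cell. Let $\cN_S=\sum_i1_S(x_i)$. For a given state, $\la\cdot\ra$ denotes the expectation, $n(x)$ the particle density, and $n(S)=\la\cN_S\ra=\int_Sn$. Part (i) of the next lemma is in the spirit of the Schr\"odinger inequalities of \cite{HH77}.

\begin{lemma}\label{l:loc}
Let $\Psi$ be a ground state of $k\ge1$ bosons in $U^\omega$, and let $\mu=E_k(U)-E_{k-1}(U)$.
\begin{enumerate}
\item[(i)] For every real bounded Lipschitz function $\chi$,
\begin{equation}\label{e:loc}
k\|\nabla_1(\chi(x_1)\Psi)\|^2+g\Big\la\sum_{i\ne j}\chi(x_i)^2W(x_i-x_j)\Big\ra\le\int(\mu\chi^2+|\nabla\chi|^2)\,n .
\end{equation}
\item[(ii)] If $g>0$, then $\|\cN_S\Psi\|\le1+C(1+\mu)/g$ for every cell $S$.
\item[(iii)] If $U$ contains $M$ disjoint open sets with $\lambda_1\le s\le1$, then $\mu\le s+Cgks^{d/2}/M$.
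\end{enumerate}
\end{lemma}

\begin{proof}
For a real bounded Lipschitz function $\Theta$ on $\RR^{dk}$, the eigenvalue equation gives
\begin{equation}\label{e:gs}
\la\Theta\Psi,(H_k-E_k(U))\Theta\Psi\ra=\int|\nabla\Theta|^2|\Psi|^2 .
\end{equation}
Take $\Theta=\chi(x_1)$ and bound the Hamiltonian of the other particles below by $E_{k-1}(U)$. This is (i).

For (ii), let $S$ maximize $q=\|\cN_S\Psi\|$. Choose $\chi=1$ on $S$, vanishing outside $S$ and its neighbors. Then \eqref{e:loc} gives $cg(q^2-q)\le C(1+\mu)q$.

For (iii), let $v$ be the sum of the $M$ normalized non-negative one-particle ground states, divided by $\sqrt M$. Then $\|v\|_\infty^2\le Cs^{d/2}/M$ by Lemma~\ref{l:sub}. Use the product of $v$ and a $(k-1)$-particle ground state as a trial state.
\end{proof}

\section{A first result: The size of the spectral gap}\label{s:gap}
\noindent
We begin by showing that the distribution function of $\lambda_1$ grows quickly in its lower tail.

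\begin{lemma}\label{l:tail}
There is a constant $C_1$ such that for all cubes $Q$, $0<s\le1$ and $0<\delta\le1/C_1$,
\[
\PP\big(\lambda_1(Q)\le(1+C_1\delta)s\big)\ge\PP\big(\lambda_1(Q)\le s\big)^{1-\delta}.
\]
\end{lemma}

\begin{proof}
Center $Q$ at the origin and choose a rational $\theta=i/j\in[1-2\delta,1-\delta]$. Write $\omega$ as a union of independent Poisson processes $\omega_l$, $l\in\ZZ/j\ZZ$, of intensity $\nu/j$. The event $\mathcal A=\{\lambda_1(Q)\le s\}$ is preserved when points are removed. Hence $1_{\mathcal A}(\omega)\le\prod_lf_l$, where $f_l=1_{\mathcal A}(\omega_{l+1}\cup\dots\cup\omega_{l+i})$. Finner's inequality \cite{Fin92} states that $\EE\prod_lf_l\le\prod_l(\EE f_l^i)^{1/i}$ for non-negative functions of independent variables if each variable enters exactly $i$ factors. Thus a Poisson process $\omega'$ of intensity $\theta\nu$ satisfies
\[
\PP(\omega'\in\mathcal A)\ge\PP(\omega\in\mathcal A)^\theta\ge\PP(\omega\in\mathcal A)^{1-\delta}.
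\]
(For Bernoulli percolation such an inequality is classical \cite[Theorem 2.38]{Gri99}.)

The process $\theta^{1/d}\omega'$ has intensity $\nu$. Its vacancy set in $Q$ contains the image of $Q\setminus\bigcup_{y\in\omega'}B_{r\theta^{-1/d}}(y)$ under $x\mapsto\theta^{1/d}x$. By Lemma~\ref{l:sub}, $\omega'\in\mathcal A$ therefore implies $\lambda_1(Q,\theta^{1/d}\omega')\le\theta^{-2/d}(1+C\delta)s\le(1+C_1\delta)s$.
\end{proof}

From now on $R$ is a sufficiently large parameter, and
\[
p:=e^{-R^d},\qquad\ell:=R^{2d}.
\]
Any power of $R$ or $\ell$ is thus $p^{o(1)}$. Let $v_d$ be the volume of the ball with lowest Dirichlet eigenvalue $1$, and let $\tau_0=(\nu v_d)^{2/d}$. For $j=1$ the next lemma is the Lifshitz tail of Donsker and Varadhan \cite{DV75}. The case $j=2$ adds the argument behind the Krahn--Szeg\H o inequality.

\begin{lemma}\label{l:LD}
For fixed $\tau>0$ and $j\in\{1,2\}$, as $R\to\infty$,
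\[
\PP\big(\lambda_j(Q_{3\ell})\le\tau R^{-2}\big)\le p^{\,j(\tau_0/\tau)^{d/2}-o(1)}.
\]
\end{lemma}

\begin{proof}
We first prove the bound for $Q_{aR}$ in place of $Q_{3\ell}$, with $a$ fixed. Let $\mathcal K$ be the set of sums of $j$ non-negative normalized functions $f_i\in H_0^1(Q_a)$ with $\|\nabla f_i\|^2\le\tau$, and with $f_1f_2=0$ if $j=2$. It is compact in $L^2$. By the Faber--Krahn inequality, $|\{f>0\}|\ge v:=jv_d\tau^{-d/2}$ for all $f\in\mathcal K$.

If $\lambda_j(Q_{aR})\le\tau R^{-2}$, then $f(\cdot/R)$ vanishes on the obstacles for some $f\in\mathcal K$. For $j=2$, use the positive and negative parts of the second eigenfunction or, if it has one sign, the first two eigenfunctions, both chosen non-negative.

Tile $\RR^d$ by blocks of fixed side $a'$, and let $O$ be the union of the blocks that contain a Poisson point. Poincar\'e's inequality on each such block gives $\int_{O/R}f^2\le C(a',\tau)R^{-2}$. It follows that $|Q_a\setminus(O/R)|\ge v-o(1)$, uniformly in $\omega$. Indeed, along any sequence with $R\to\infty$ we may assume $f\to f_*\in\mathcal K$, and then $|\{f_*>\beta\}\cap(O/R)|\to0$ for each $\beta>0$. A union bound over the possible sets of empty blocks bounds the probability by
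\[
2^{(aR/a'+2)^d}e^{-\nu(v-o(1))R^d}.
\]
Since $a'$ is arbitrary, this proves the claim for $Q_{aR}$.

Now apply \eqref{e:IMS} to $Q_{3\ell}$ with cubes of side $aR$, of which $R^{O(1)}$ are relevant. Call such a cube low if $\lambda_1\le s':=(\tau+C_0a^{-2})R^{-2}$. If $\lambda_1(Q_{3\ell})\le\tau R^{-2}$, some cube is low. If $\lambda_2(Q_{3\ell})\le\tau R^{-2}$, then either two low cubes are more than $2r$ apart, and such cubes are independent, or all low cubes lie in one cube $Q_{4aR}(z)$. In the latter case merge their cutoffs into $(\sum\chi_i^2)^{1/2}$; then \eqref{e:IMS} gives $\lambda_2(Q_{4aR}(z))\le s'$. Take a union bound and let $a\to\infty$.
\end{proof}

Let $F(s)=\PP(\lambda_1(Q_{2\ell})\le s)$ and define
\[
t:=\min\{s:F(s)\ge p\ell^d\},\qquad t_K:=t\,(1+KR^{-d})\quad(K\in\RR).
\]
Lemma~\ref{l:LD}, and the lower bound on $F$ given by the probability of an obstacle-free ball, show that $tR^2\to\tau_0$. Apply Lemma~\ref{l:tail} with $\delta=KR^{-d}/C_1$ at $s=t$ and at $s=t_{-K}$. Since $(1+C_1\delta)t_{-K}<t$, we obtain
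\begin{equation}\label{e:F}
F(t_K)\ge e^{cK}p\ell^d,\qquad F(t_{-K})\le e^{-cK}p\ell^d\qquad(1\le K\le R).
\end{equation}

\begin{theorem}[Tightness of the lowest eigenvalues]\label{t:gap}
Let $R=(\ln N)^{1/d}$. For every fixed $j$,
\[
\lim_{K\to\infty}\liminf_{N\to\infty}\PP\big(t_{-K}\le e_N^1\le e_N^j\le t_K\big)=1 .
\]
In particular, $(\ln N)^{1+2/d}(e_N^j-e_N^1)$ is tight as $N\to\infty$.
\end{theorem}

\begin{proof}
Here $p=1/N$. The box $\Lambda_N$ contains $cN\ell^{-d}$ cubes of side $2\ell$ at mutual distance more than $2r$. By \eqref{e:F}, the number of those with $\lambda_1\le t_K$ is binomial with mean at least $ce^{cK}$. If it is at least $j$, then $e_N^j\le t_K$. In the other direction, $C_0\ell^{-2}\le tR^{-d}$, so \eqref{e:IMS} and \eqref{e:F} give $\PP(e_N^1\le t_{-K-1})\le CN\ell^{-d}F(t_{-K})\le Ce^{-cK}$.
\end{proof}

Together with \cite[Theorem 6.1]{Szn23}, this shows that $e_N^2-e_N^1$ is of exact order $(\ln N)^{-1-2/d}$ in probability.

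\section{Auxiliary results}\label{s:aux}

\subsection{Traps and wells}
Fix $\sigma>0$ with $2(1+3\sigma)^{-d/2}>3/2$, and then $A$ with $C_0(AR)^{-2}\le\sigma t$. The points of $\frac12AR\,\ZZ^d$ are called \emph{sites}. A site $z$ is a \emph{trap} if $\lambda_1(Q_{AR}(z))\le(1+3\sigma)t$. Let $\cT$ be the union of the cubes $Q_{AR}(z)$ over all traps. By \eqref{e:IMS},
\begin{equation}\label{e:T}
\|\nabla f\|^2\ge(1+2\sigma)t\|f\|^2\qquad\text{if }f\in H_0^1(U^\omega)\text{ vanishes on }\cT .
\end{equation}

Let $b=A_1R$, where the constant $A_1$ is fixed in Lemma~\ref{l:dil}. A site $z$ is \emph{regular} if
\[
\lambda_1(Q_{3\ell}(z))\ge t/2,\qquad\lambda_2(Q_{3\ell}(z))>(1+3\sigma)t,\qquad\#(\omega\cap B_{2b}(z))\le A_2R^d .
\]
By Lemma~\ref{l:LD} and a Poisson tail bound, we can fix $A_2$, depending on $A_1$, so that
\begin{equation}\label{e:irr}
\PP(z\text{ is not regular})\le p^{3/2}.
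\end{equation}
If $z$ is regular, $Q_{3\ell}(z)$ cannot contain two disjoint trap cubes. Hence
\begin{equation}\label{e:iso}
\cT\cap Q_{2\ell}(z)\subset Q_{3AR}(z)\qquad\text{for every regular trap }z .
\end{equation}

Finally, let $K_0\ge1$ be a constant. A \emph{well} is a regular trap $z$ with
\[
\lambda^z:=\lambda_1(Q_\ell(z))\le t_{K_0}.
\]
Two wells satisfy either $|z-z'|_\infty<AR$ or $|z-z'|_\infty>\ell$. So every finite family of wells has a subfamily $\cZ$ of \emph{representatives} with the following properties: the cubes $Q_\ell(z)$, $z\in\cZ$, are disjoint, and $\bigcup_{z\in\cZ}Q_{\ell/2}(z)$ contains $Q_{\ell/3}(z')$ for every $z'$ in the family.

Put $\Sigma_z=Q_{3\ell/2}(z)\setminus Q_{\ell/3}(z)$. Choose $\chi_z\in C_c^\infty(Q_\ell(z))$ with $0\le\chi_z\le1$, $\chi_z=1$ on $Q_{\ell/2}(z)$, and $|\nabla\chi_z|,|\Delta\chi_z|\le1$. The following is an estimate of Agmon type.

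\begin{lemma}[Localization]\label{l:agmon}
In the setting of Lemma~\ref{l:loc}, suppose that $\mu\le(1+\sigma)t$ and $n(Q_\ell(x))\le p^{-2}$ for all $x$. Then:
\begin{enumerate}
\item[(i)] $n(S)\le p^{10}$ for every unit cube $S$ with $\dist(S,\cT)\ge\ell/10$. In particular, $n(\Sigma_z)\le p^9$ for every regular trap $z$.
\item[(ii)] If $\mu\le t_{K_0-1}$, then $n(Q_\ell(z))\le p^8$ for every regular trap $z$ that is not a well.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:loc} and \eqref{e:T},
\begin{equation}\label{e:agmon}
\sigma t\int\chi^2n\le\int|\nabla\chi|^2n\qquad\text{if }\chi=0\text{ on }\cT\cap U .
\end{equation}
This uses only $\mu\le(1+\sigma)t$. Fix $a$ with $\sigma t(aR)^2\ge2$ and let $S_j$ be the $jaR$-neighborhood of $S$. A piecewise linear cutoff gives $n(S_j)\le\frac12n(S_{j+1})$ as long as $(j+1)aR\le\ell/10$. Hence $n(S)\le2^{-c\ell/R}p^{-2}\le p^{10}$. The bound on $n(\Sigma_z)$ follows from \eqref{e:iso}.

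For (ii), \eqref{e:loc} gives $(\lambda^z-\mu)\int\chi_z^2n\le n(\Sigma_z)\le p^9$, and $\lambda^z-\mu\ge tR^{-d}$.
\end{proof}

Note that every unit cube not covered by (i) lies in $Q_{\ell/3}(z)$ for some trap $z$.

\subsection{Adding a particle to a well}
Suppose that $0$ is a well. Let $h$ be the Dirichlet Laplacian on $D=Q_\ell^\omega$ and let $0\le G\le R^{-3/2}$. For real $u$ write $V_u=W*u^2$ and $I(u)=\int V_uu^2$. By compactness, the Hartree energy
\[
\mathcal E=\min\Big\{\|\nabla u\|^2+\frac G2I(u):u\in H_0^1(D),\ \|u\|=1\Big\}
\]
has a minimizer $u\ge0$. We fix any such minimizer. It solves
\[
h_uu=mu,\qquad h_u:=h+GV_u,\qquad m:=\mathcal E+\frac G2I(u).
\]
Testing with the ground state of $h$ and using Lemma~\ref{l:sub} gives $\frac G2I(u)\le\mathcal E-\lambda^0\le CGR^{-d}$. Thus $m\le(1+\sigma)t$, and Lemma~\ref{l:sub} yields $\|u\|_\infty^2+\|V_u\|_\infty\le CR^{-d}$. The second eigenvalue of $h_u$ exceeds $(1+3\sigma)t$. With $P=|u\ra\la u|$ and $P^\perp=1-P$, we therefore have
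\begin{equation}\label{e:gap}
h_u-m\ge cP^\perp hP^\perp\ge cR^{-2}P^\perp .
\end{equation}

Successive addition energies $E_{k+1}(Q_\ell)-E_k(Q_\ell)$ should differ by about $gR^{-d}$. The point of the next lemma is that its error is smaller than this.

\begin{lemma}[Addition energy]\label{l:add}
Let $0$ be a well, $k\ge2$ and $G=gk\le R^{-3/2}$. Then
\[
|E_{k+1}(Q_\ell)-E_k(Q_\ell)-m|\le CgR^{-d-1/2}.
\]
\end{lemma}

\begin{proof}
We drop $Q_\ell$ from the notation and write $V=V_u$, $I=I(u)$, $u^{(2)}=u\otimes u$ and $\hat h=R^2h\ge c$. Subscripts indicate the particles on which an operator acts. Let $\Phi$ be a real ground state of $k'\in\{k,k+1\}$ bosons in $D$, with one-particle density matrix $\varrho$, and set
\[
\alpha=\|\hat h_1^{1/2}P_1^\perp\Phi\|^2,\qquad\xi=\|P^\perp\varrho u\| .
\]

For $f\in H_0^1(D)$, the integral of $|f|^2$ over a slab of fixed width is at most $C\|f\|\|\nabla f\|\le CR\|\nabla f\|^2$. Hence $W_{12}\le CR^{-1}\hat h_1$. Together with the bound on $\|u\|_\infty$, this gives
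\begin{equation}\label{e:W}
\|W_{12}P_i\|\le CR^{-d/2}\quad(i=1,2),\qquad\|\hat h_1^{-1/2}W_{12}u^{(2)}\|\le CR^{-(d+1)/2}.
\end{equation}
We also claim that for $\psi\in L^2(D^2)$,
\begin{equation}\label{e:pair}
\big|\big\la P_1^\perp P_2^\perp(|\psi\ra\la u^{(2)}|)_{12}\big\ra\big|\le C\|\hat h_1^{-1/2}\psi\|\big(\alpha+\sqrt{\alpha/k}\big).
\end{equation}
This is a symmetrization argument familiar from mean-field theory \cite{Pic11}. Put $\mathsf C_j=P_j^\perp(|\hat h_1^{-1/2}\psi\ra\la u^{(2)}|)_{1j}$. By symmetry, the left side is at most $\sqrt\alpha\,\|(k'-1)^{-1}\sum_{j\ge2}\mathsf C_j\Phi\|$. Expand the square of this norm. The diagonal terms contribute at most $C\|\mathsf C_2\|^2/k$. For $i\ne j$ we have $\la\mathsf C_i\Phi,\mathsf C_j\Phi\ra=\la\mathsf C_iP_j^\perp\Phi,\mathsf C_jP_i^\perp\Phi\ra$, which is bounded by $C\|\mathsf C_2\|^2\alpha$. This proves \eqref{e:pair}.

\smallskip\noindent\textbf{Part I: A bound on $\alpha$.}
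Let $Z=W_{12}-V_1-V_2+I$ and $\Pi=1-P_1P_2$. Then $Zu^{(2)}=P_1^\perp P_2^\perp W_{12}u^{(2)}$, and $\Pi Z\Pi\ge-CR^{-d}\Pi$ because $W\ge0$. Since $\la\Pi\ra\le C\alpha$, \eqref{e:W} and \eqref{e:pair} give
\[
\la Z\ra\ge-CR^{-(d+1)/2}\big(\alpha+\sqrt{\alpha/k}\big).
\]
Comparing the energies per particle of $\Phi$ and $u^{\otimes k'}$, we find
\[
\la(h_u-m)_1\ra-(G-g(k'-1))\la V_1-I\ra+\tfrac12g(k'-1)\la Z\ra\le0 .
\]
Here $0\le G-g(k'-1)\le G/k$ and $|\la V_1-I\ra|\le CR^{-d}\sqrt\alpha$. By \eqref{e:gap} and $GR^2\le R^{1/2}$, we get $\alpha\le CR^{-d/2}(\alpha+\sqrt{\alpha/k})$. Therefore
\[
\alpha\le CR^{-d}/k .
\]

It follows that every bounded operator $\mathsf B$ on particles $1,2$ satisfies
\begin{equation}\label{e:B}
\big|\la\mathsf B\ra-\la u^{(2)},\mathsf Bu^{(2)}\ra\big|\le\frac{C\|\mathsf B\|}{kR^d}+C\sum_{\psi\in\{\mathsf Bu^{(2)},\,\mathsf B^*u^{(2)}\}}\Big(\|\psi\|\,\xi+\frac{\|\hat h_1^{-1/2}\psi\|}{kR^{d/2}}\Big).
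\end{equation}
To see this, insert $1=P_1P_2+\Pi$ on both sides of $\mathsf B$. The diagonal blocks give $\la u^{(2)},\mathsf Bu^{(2)}\ra+O(\|\mathsf B\|\alpha)$. In the other two blocks write $\Pi=P_1^\perp P_2^\perp+P_1^\perp P_2+P_1P_2^\perp$. The first summand is covered by \eqref{e:pair}. Up to exchanging the particles, each of the others gives $\la(|f\ra\la u|)_1(1-P_2^\perp)\ra$ with $f\perp u$ and $\|f\|\le\|\psi\|$. This is at most $\|\psi\|(\xi+C\alpha)$ in modulus.

\smallskip\noindent\textbf{Part II: A bound on $\xi$.}
Suppose $\xi>0$. Let $f=\xi^{-1}(h_u-m)^{-1}P^\perp\varrho u$, so that $f\perp u$ and $\|f\|\le CR^2$. Let $\mathsf A=|u\ra\la f|$ and $\mathsf Y=g(k'-1)W_{12}-GV_1$. Since $\la[H_{k'},\mathsf A_1]\ra=0$ and $\la[h_u,\mathsf A]_1\ra=-\xi$, we have $\xi=\la\mathsf B\ra$ for $\mathsf B=[\mathsf Y,\mathsf A_1]$. Now
\[
\|\mathsf B\|\le CR^{1/2},\qquad|\la u^{(2)},\mathsf Bu^{(2)}\ra|\le g|\la f,Vu\ra|\le CR^{1/2-d}/k .
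\]
Since $\|\mathsf YP_2\|\le CGR^{-d/2}$, both vectors $\psi$ in \eqref{e:B} have norm at most $CR^{(1-d)/2}$. The term with $\xi$ in \eqref{e:B} can thus be absorbed, and
\[
\xi\le CR^{1/2-d}/k .
\]

\smallskip\noindent\textbf{Part III: Conclusion.}
For $k'=k$, the trial state $\Phi\otimes u$ gives
\[
E_{k+1}-E_k-m\le G\la V_1-I\ra\le CGR^{-d}(\xi+\alpha)\le CgR^{-d-1/2}.
\]
For $k'=k+1$, use $\la P_1\Phi,(H_{k+1}-E_{k+1})\Phi\ra=0$. The Hamiltonian of the particles $2,\dots,k+1$ commutes with $P_1$ and is at least $E_k$. Hence
\[
(E_{k+1}-E_k-m)\la P_1\ra\ge G\la\mathsf B\ra,\qquad\mathsf B=P_1(W_{12}-V_1).
\]
For this operator, $\la u^{(2)},\mathsf Bu^{(2)}\ra=0$ and $\|\mathsf B\|\le CR^{-d/2}$. The two vectors $\psi$ are $u\otimes(V-I)u$ and $(W_{12}-V_1)u^{(2)}$. By \eqref{e:W}, both satisfy $\|\hat h_1^{-1/2}\psi\|\le CR^{-(d+1)/2}$. So \eqref{e:B} gives $|\la\mathsf B\ra|\le CR^{-d-1/2}/k$. As $\la P_1\ra\ge1/2$, the lemma follows.
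\end{proof}

\subsection{Dilating a well}
Sznitman \cite{Szn23} used small dilations of the Poisson cloud to show that the distribution of $\lambda_1$ is not concentrated. We use a local version of his idea for the nonlinear eigenvalue $m$.

Fix a smooth $0\le\zeta\le1$ that equals $1$ on $B_1$ and vanishes outside $B_2$. Let $T_s$ be the flow of the vector field $\zeta(x/b)x$. For small $s\ge0$ it is the identity outside $B_{2b}$, equals $x\mapsto e^sx$ on $B_{b/2}$, and moves each point by at most $2bs$. Also $|DT_{\pm s}-1|\le Cs$ with $C$ independent of $b$.

\begin{lemma}\label{l:dil}
The constant $A_1$ can be chosen, independently of $A_2$ and $K_0$, such that the following holds. Let $0$ be a well for $\omega$, let $0\le s\le(K_0+2)R^{-d}$, and let $\omega'=T_s\omega$. Then
\[
\lambda_1(Q_\ell,\omega')\le(1-s)\lambda_1(Q_\ell,\omega).
\]
If $0$ is also a well for $\omega'$, then the Hartree eigenvalues for the same $G\le R^{-3/2}$ satisfy $m'\le m-st/2$.
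\end{lemma}

\begin{proof}
Primes refer to $\omega'$.

\smallskip\noindent\textbf{Part I: The energy decreases.}
Until $A_1$ is fixed, constants do not depend on it. Take $A_1$ so large that $Q_{3AR}\subset B_{b/6}$. The Hartree equation implies $\|\nabla(\chi u)\|^2\le\int(m\chi^2+|\nabla\chi|^2)u^2$. Choose $\chi=0$ on $B_{b/6}$ and $\chi=1$ outside $B_{b/5}$. Then \eqref{e:T} and \eqref{e:iso} give
\[
\int_{|x|>b/5}\big(|\nabla u|^2+R^{-2}u^2\big)\le Cb^{-2}.
\]
Let $0\le\eta\le1$ vanish on $B_{b/4}$, equal $1$ outside $B_{b/3}$, and satisfy $|\nabla\eta|\le C/b$. Put $v=(u-C's\eta\bar u)_+$ with a large constant $C'$.

We claim that $v\circ T_{-s}\in H_0^1(D')$. Suppose $|T_sx-T_sy|\le r$ with $y\in\omega$. Then $|x-y|\le r+Cs$. If $|x|>b/3$, Lemma~\ref{l:sub} gives $v(x)=0$. Otherwise $x,y\in B_{b/2}$, so $|x-y|\le r$ and again $v(x)=0$. This proves the claim.

The tail bound gives $\|v-u\|\le Cs/A_1$ and $\|\nabla v\|\le(1+Cs/A_1)\|\nabla u\|$, where we used $\|\nabla u\|^2\ge t/2$. It also gives $\int_{|x|>b/2}(|\nabla v|^2+R^{-2}v^2)\le Cb^{-2}$. A change of variables now yields
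\[
\|v\circ T_{-s}\|^2\ge e^{ds}\Big(1-\frac{Cs}{A_1}\Big),\qquad\|\nabla(v\circ T_{-s})\|^2\le e^{(d-2)s}\Big(1+\frac{Cs}{A_1}\Big)\|\nabla u\|^2 .
\]
Fix $A_1$ so large that $\tilde v=v\circ T_{-s}/\|v\circ T_{-s}\|$ satisfies $\|\nabla\tilde v\|^2\le(1-\frac32s)\|\nabla u\|^2$. For $G=0$ this proves the first assertion.

For normalized $f,f'$ bounded by $CR^{-d/2}$ we have $|I(f)-I(f')|\le CR^{-d}\|f-f'\|$. Moreover $\|v\circ T_{-s}-v\|\le Csb\|\nabla v\|$, so $\|\tilde v-u\|\le Cs$. Consequently,
\begin{equation}\label{e:dec}
\mathcal E'\le\mathcal E-\tfrac34st+CsGR^{-d}.
\end{equation}

\smallskip\noindent\textbf{Part II: The minimizer is stable.}
Put $\delta=2bs$ and $\epsilon=\|u-u'\|$. We show that $\epsilon\le C\delta$. The functions $u_\delta,u'_\delta$ of Lemma~\ref{l:sub} belong to $H_0^1(D\cap D')$. Using them as trial functions gives $|\mathcal E-\mathcal E'|\le C\delta R^{-2}$, and so
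\[
|m-m'|\le C\delta R^{-2}+CGR^{-d}\epsilon .
\]

For $f\in H^1(\RR^d)$, let $\pi f\in H_0^1(D\cap D')$ be such that $f-\pi f$ is harmonic in $D\cap D'$. Then $\|\pi f\|\le CR\|\nabla f\|$. The map $1-\pi$ vanishes on $H_0^1(D\cap D')$ and preserves positivity, by the maximum principle. From $0\le u\le u_\delta+C\delta\bar u$ we get $0\le(1-\pi)u\le C\delta(1-\pi)\bar u$. Hence $\|(1-\pi)u\|\le C\delta$, and the same holds for $u'$.

Let $y=\pi(u-u')$, so that $\|u-u'-y\|\le C\delta$. The two Hartree equations give
\begin{align*}
\la y,(h_u-m)y\ra&=\la y,(m-GV_u)(u-u'-y)\ra+\la y,(m-m'-GV_u+GV_{u'})u'\ra\\
&\le C(\epsilon+\delta)(\delta R^{-2}+GR^{-d}\epsilon).
\end{align*}
Since $\la u,u'\ra\ge0$, we have $\|P^\perp y\|\ge\epsilon/\sqrt2-C\delta$. By \eqref{e:gap} and $GR^{2-d}\to0$, this forces $\epsilon\le C\delta$. Together with \eqref{e:dec}, we obtain $m'-m\le-\frac34st+CsGR^{1-d}\le-st/2$.
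\end{proof}

Part (iii) of the next lemma is a Wegner-type estimate for addition energies.

\begin{lemma}\label{l:weg}
For every site $z$ the following holds.
\begin{enumerate}
\item[(i)] $\PP(z\text{ is a trap and }\lambda^z\le t_{-K})\le Ce^{-cK}pR^d$ for $1\le K\le R$.
\item[(ii)] $\PP(z\text{ is a well})\le CpR^d$.
\item[(iii)] Let $g=pR^{-2}$ and $2\le k\le R^{1/2}/p$. If the random variable $Y$ depends only on $\omega\setminus B_{2b}(z)$, then
\[
\PP\big(z\text{ is a well and }|E_{k+1}(Q_\ell(z))-E_k(Q_\ell(z))-Y|\le p^2\big)\le Cp^2R^{d-1/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z=0$ and $\mathcal B_K=\{\lambda_1(Q_{2AR})\le(1+3\sigma)t,\ \lambda_1(Q_\ell)\le t_{-K}\}$. Consider the translates of $\mathcal B_K$ by the sites in $Q_\ell$, whose number is of order $(\ell/R)^d$. Each of them implies $\lambda_1(Q_{2\ell})\le t_{-K}$. If $0$ is regular, at most $C$ of them occur, since the corresponding cubes of side $2AR$ must intersect pairwise. By \eqref{e:F} and \eqref{e:irr},
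\[
\PP(\mathcal B_K)\le C(R/\ell)^dF(t_{-K})+p^{3/2}\le Ce^{-cK}pR^d .
\]
This proves (i).

Let $\mathcal A$ be any event on which $0$ is a well, and let $(K_0+1)R^{-d}\le s\le(K_0+2)R^{-d}$. Then $T_s\mathcal A\subset\mathcal B_1$. Indeed, the first condition in $\mathcal B_1$ follows by scaling, and the second from Lemma~\ref{l:dil}. Since $T_s$ maps $B_{2b}$ onto itself, a change of variables for the points in this ball gives
\[
\PP(T_s\mathcal A)=\EE\Big[1_{\mathcal A}\prod_{y\in\omega\cap B_{2b}}\det DT_s(y)\Big]\ge e^{-CsA_2R^d}\,\PP(\mathcal A)\ge c\,\PP(\mathcal A).
\]
This proves (ii).

Now let $\mathcal A$ be the event in (iii). By Lemma~\ref{l:add}, $|m-Y|\le\eta:=CgR^{-d-1/2}$ on $\mathcal A$. The flow does not change $Y$. By Lemma~\ref{l:dil}, $\omega$ and $T_s\omega$ therefore cannot both lie in $\mathcal A$ if $5\eta/t\le s\le R^{-d}$. So $\mathcal B_1$ contains at least $tR^{-d}/(5\eta)\ge cR^{1/2}/p$ disjoint sets $T_s\mathcal A$, each of probability at least $c\,\PP(\mathcal A)$. This proves (iii).
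\end{proof}

\section{Main results I: Absence of BEC in all one-particle states}\label{s:abs}
\noindent
We now bound the largest eigenvalue of the density matrix. There is no assumption on percolation or on the support of the state in question.

\begin{theorem}[Absence of BEC]\label{t:main}
For all $N\ge2$ and $0<g\le1/2$,
\[
\EE\|\varrho_N\|\le C\Big(\ln\frac1g\Big)^{-1/(4d)}+C\big(gN(\ln N)^{2/d}\big)^{-1/4}.
\]
In particular, $\|\varrho_N\|\to0$ in probability if $N^{-1}(\ln N)^{-2/d}\ll g_N\ll1$.
\end{theorem}

\begin{proof}
We may assume that $g$ is small and that $\kappa:=gN(\ln N)^{2/d}$ is large. Define $R$ by $g=pR^{-2}$. Then $R^d\sim\ln(1/g)$ and $\kappa=pN(1+R^{-d}\ln(pN))^{2/d}$. Hence $pN>1$ and $\kappa\le(pN)^2$. It suffices to prove $\EE\|\varrho_N\|\le C\varepsilon$, where we set
\[
\varepsilon:=R^{-1/4}+(pN)^{-1/2},\qquad K:=\min\{R^{1/8},(pN)^{1/2}\}.
\]
Write $\Psi=\Psi_N$ and $\mu=E_N(\Lambda_N)-E_{N-1}(\Lambda_N)$. Only the sites in $Q_{L_N+2\ell}$ will matter, and there are at most $CNR^{-d}$ of them.

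By $F(t)\ge p\ell^d$ and Chebyshev's inequality, with probability at least $1-C/(pN)$ the box $\Lambda_N$ contains $cpN$ disjoint cubes with $\lambda_1\le t$. On this event, Lemma~\ref{l:loc}(iii) gives $\mu\le t+CR^{-d-2}$. We fix $K_0$ so that this implies $\mu\le t_{K_0-1}$, and we work on this event. By Lemma~\ref{l:loc}(ii),
\begin{equation}\label{e:crude}
\|\cN_{Q_\ell(x)}\Psi\|\le C\ell^dR^2/p\le p^{-2}\qquad\text{for all }x .
\end{equation}
In particular, Lemma~\ref{l:agmon} applies.

\smallskip\noindent\textbf{Part I: The particle number in a well.}
Call a well $z$ \emph{admissible} if $Q_{3\ell}(z)\subset\Lambda_N$ and $\lambda^z>t_{-K}$. Fix such a well and write $Q=Q_\ell(z)$ and $\cN_z=\cN_Q$. Let $W$ be supported in $B_{r_W}$, and let $O=\Lambda_N\setminus\overline{Q_{\ell+2r_W}(z)}$. Particles in $Q$ do not interact with particles in $O$, so
\[
\Gamma_k:=E_k(Q)+E_{N-k}(O)\ge E_N(\Lambda_N)\qquad(0\le k\le N).
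\]
Define $S_z=\{k:\Gamma_k\le E_N(\Lambda_N)+p^2\}$.

Let $\chi(x)=\min\{1,\dist(x,Q_{\ell+2r_W}(z)\setminus Q)\}$ and $\Theta=\prod_i\chi(x_i)$. In the state $\Theta\Psi$ every particle is in $Q$ or in $O$, with Dirichlet conditions. Hence \eqref{e:gs} and Lemma~\ref{l:agmon}(i) give
\[
\sum_k\big(\Gamma_k-E_N(\Lambda_N)\big)\|1(\cN_z=k)\Theta\Psi\|^2\le n(\Sigma_z)\le p^9 .
\]
Also $\|(1-\Theta)\Psi\|^2\le n(\Sigma_z)\le p^9$. With \eqref{e:crude}, we conclude that
\begin{equation}\label{e:S}
\|1(\cN_z\notin S_z)\Psi\|\le p^3,\qquad\la\cN_z1(\cN_z\notin S_z)\ra\le1 .
\end{equation}

Next we bound the elements of $S_z$. Let $1\le k\in S_z$. Since $E_{N-1}(\Lambda_N)\le E_{k-1}(Q)+E_{N-k}(O)$, we have
\[
\mu':=E_k(Q)-E_{k-1}(Q)\le\mu+p^2\le(1+\sigma)t .
\]
Apply \eqref{e:agmon} to a ground state of $k$ bosons in $Q^\omega$, with a cutoff that vanishes on $Q_{3AR}(z)$ and equals $1$ outside $Q_{4AR}(z)$. This shows that on average at least $ck$ particles lie in $Q_{4AR}(z)$. That cube meets at most $CR^d$ cells. So \eqref{e:loc} with $\chi=1$ and the Cauchy--Schwarz inequality give
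\[
\mu'\ge\lambda^z+cgkR^{-d}-Cg .
\]
As $\mu-\lambda^z\le CKR^{-d-2}$, it follows that
\begin{equation}\label{e:k}
S_z\subset[0,k_*]\quad\text{with }k_*:=CK/p,\qquad n(Q_\ell(z))\le k_*+1 .
\end{equation}

Call an admissible well \emph{resonant} if, for some $2\le k\le k_*$ with $k<N$, the energies $\Gamma_k,\Gamma_{k+1}$ are finite and differ by at most $p^2$. Otherwise call it \emph{good}. For a good well, put $S'_z=S_z\cap[3,\infty)$. Then
\begin{equation}\label{e:nores}
(S_z'-1)\cap S_z=\emptyset .
\end{equation}

\smallskip\noindent\textbf{Part II: Most particles are in good wells.}
Let $\cZ$ be a set of representatives of the good wells, and let $\mathcal U=\bigcup_{z\in\cZ}Q_\ell(z)$. We claim that, after discarding an event of probability at most $C\varepsilon$, the expectation of $n(\Lambda_N\setminus\mathcal U)$ is at most $C\varepsilon N$.

By Lemma~\ref{l:agmon}, the unit cubes far from $\cT$ and the regular traps that are not wells contribute at most $CNp^8$. It remains to sum $n(Q_{\ell/3}(z))$ over four kinds of traps.

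\emph{Irregular traps.} By \eqref{e:irr} and \eqref{e:crude}, their expected contribution is at most $CNp^{1/2}\ell^dR^2\le C\varepsilon N$.

\emph{Wells with $Q_{3\ell}(z)\not\subset\Lambda_N$.} By Lemma~\ref{l:weg}(ii), their expected number is at most $CpN\ell/L_N$. Since $L_N\ge cp^{-1/d}$, \eqref{e:crude} bounds their expected contribution by $C\varepsilon N$.

\emph{Wells with $\lambda^z\le t_{-K}$.} By Lemma~\ref{l:weg}(i), their expected number is at most $Ce^{-cK}pN$. If $K=(pN)^{1/2}$, this is at most $C\varepsilon$, and we discard the event that such a well exists. If $K=R^{1/8}$, their expected contribution is at most $Ce^{-cK}\ell^dR^2N\le C\varepsilon N$.

\emph{Resonant wells.} Apply Lemma~\ref{l:weg}(iii) with $Y=E_{N-k}(O)-E_{N-k-1}(O)$, setting $Y=0$ if $O^\omega=\emptyset$. Summing over $k\le k_*$ and over the sites, the expected number of resonant wells is at most $CKpNR^{-1/2}$. By \eqref{e:k}, their expected contribution is at most $CK^2R^{-1/2}N\le C\varepsilon N$.

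This proves the claim.

\smallskip\noindent\textbf{Part III: Different good wells are incoherent.}
Let $f$ be any normalized one-particle state and $a(f)$ its annihilation operator, so that $N\la f,\varrho_Nf\ra=\|a(f)\Psi\|^2$. Recall that $\|a(f1_S)\Phi\|\le\|f1_S\|\,\|\cN_S^{1/2}\Phi\|$. For $z\in\cZ$ put
\[
f_z=f1_{Q_\ell(z)},\qquad v_z=a(f_z)1(\cN_z\in S_z')\Psi .
\]
By \eqref{e:S} we have $\la\cN_z1(\cN_z\notin S_z')\ra\le3$. Hence
\[
\Big\|a(f)\Psi-\sum_{z\in\cZ}v_z\Big\|\le n(\Lambda_N\setminus\mathcal U)^{1/2}+(3\,\#\cZ)^{1/2}.
\]
By \eqref{e:k}, $\|v_z\|^2\le k_*\|f_z\|^2$. By \eqref{e:nores}, $v_z=1(\cN_z\notin S_z)v_z$. For $z'\ne z$, this projection commutes with $a(f_{z'})$ and with $\cN_{z'}$. Moving it onto $\Psi$ and using \eqref{e:S}, we get
\[
|\la v_z,v_{z'}\ra|\le k_*p^3\|f_z\|\|f_{z'}\| .
\]
Thus $\|\sum_zv_z\|^2\le k_*(1+p^3\#\cZ)$. None of these bounds depends on $f$, and $\#\cZ\le CN\ell^{-d}$. Therefore
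\[
\|\varrho_N\|\le C\Big(\frac{n(\Lambda_N\setminus\mathcal U)}N+\ell^{-d}+\frac K{pN}+Kp^2\Big).
\]
Taking expectations and using Part II completes the proof.
\end{proof}

\section{Main results II: Generalized BEC and the type of condensation}\label{s:gen}
\noindent
We now show that the behavior changes at both ends of the range in Theorem~\ref{t:main}. As in \cite{BKPS26}, we spread a trial state over many obstacle-free regions. Here their number is proportional to $N$.

\begin{theorem}[Generalized BEC]\label{t:gen}
If $g_N\to0$, then almost surely
\begin{equation}\label{e:gbec}
\lim_{\epsilon\searrow0}\liminf_{N\to\infty}\frac1N\sum_{j:\,e_N^j\le\epsilon}n_N^j=1 .
\end{equation}
If $\inf_Ng_N>0$, then almost surely
\[
\lim_{\epsilon\searrow0}\limsup_{N\to\infty}\frac1N\sum_{j:\,e_N^j\le\epsilon}n_N^j=0 .
\]
\end{theorem}

\begin{proof}
Fix a large integer $a$. By the law of large numbers, almost surely $\Lambda_N$ contains $c(a)N$ disjoint obstacle-free cubes of side $a$ for all large $N$. By \eqref{e:loc} with $\chi=1$ and Lemma~\ref{l:loc}(iii),
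\[
\frac1N\sum_je_N^jn_N^j\le\mu\le d\pi^2a^{-2}+C(a)g_N .
\]
If $g_N\to0$, the left side tends to zero because $a$ is arbitrary. This gives \eqref{e:gbec}.

If $\inf g_N>0$, the same bound and Lemma~\ref{l:loc}(ii) give $n(S)\le C$ for all cells, with constants now depending on $\inf g_N$. Let $h$ be the Dirichlet Laplacian on $\Lambda_N^\omega$. Its heat kernel is non-negative and bounded by the free one, so $e^{-h}\sqrt n\le C$ pointwise. Moreover $N|\varrho_N(x,y)|\le\sqrt{n(x)n(y)}$. For $\epsilon\le1/(T+2)$ we obtain
\[
\sum_{j:\,e_N^j\le\epsilon}n_N^j\le e\,N\tr\big(e^{-(T+2)h}\varrho_N\big)\le e\,\la\sqrt n,e^{-(T+2)h}\sqrt n\ra\le C\int_{\Lambda_N}q_T(x)\,dx .
\]
Here $q_T(x)$ is the probability that Brownian motion with generator $\Delta$, started at $x$, avoids all obstacles up to time $T$. By the ergodic theorem, $|\Lambda_N|^{-1}\int_{\Lambda_N}q_T\to\EE q_T(0)$ almost surely. Finally, $\EE q_T(0)\to0$ as $T\to\infty$, since the volume of the Wiener sausage diverges.
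\end{proof}

At the lower end, finitely many eigenstates carry the whole gas, with probability almost one.

\begin{theorem}[Type-I BEC]\label{t:I}
Suppose $g_N\lesssim N^{-1}(\ln N)^{-2/d}$. For every $\epsilon>0$ there is a $J$ such that, for all $\zeta>0$,
\[
\liminf_{N\to\infty}\PP\Big(\frac1N\sum_{j\le J}n_N^j\ge1-\zeta\Big)\ge1-\epsilon .
\]
\end{theorem}

\begin{proof}
Take $R^d=\ln N$, so that $p=1/N$. Constants may depend on $\epsilon$ and on $\sup_Ng_NN(\ln N)^{2/d}$. If $e_N^1\le2t$, then Lemma~\ref{l:loc}(iii) with $M=1$ gives $\mu\le e_N^1+CR^{-d-2}$. By Theorem~\ref{t:gap} we can choose $K_0$ such that, for large $N$,
\[
\mu\le e_N^1+CR^{-d-2}\le t_{K_0-1}
\]
with probability at least $1-\epsilon/2$.

Consider the sites in $Q_{L_N+2\ell}$. By \eqref{e:irr} and Lemma~\ref{l:weg}(ii), with probability tending to one all of them are regular and all wells satisfy $Q_{3\ell}(z)\subset\Lambda_N$. Let $M$ be the number of regular traps with $\lambda^z\le t_{K_0+2}$. Lemma~\ref{l:weg}(ii), applied with $K_0+2$, gives $\EE M\le C$.

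Apply \eqref{e:IMS} with cubes of side $\ell/4$. By \eqref{e:T}, such a cube with $\lambda_1\le t_{K_0+2}$ meets $\cT$. It then lies in $Q_\ell(z)$ for one of these $M$ traps, and by regularity it has only one eigenvalue at most $t_{K_0+2}$. Hence $\#\{j:e_N^j\le t_{K_0+1}\}\le CM$. By Markov's inequality, there is a $J$ such that $M$ and this number are at most $J$, outside a further event of probability $\epsilon/2$. We work on the remaining event.

Let $\cZ$ be a set of representatives of all wells. By Lemma~\ref{l:agmon}, $\sum_{z\in\cZ}\tr(\chi_z^2\varrho_N)\ge1-Cp^8$. Let $h^z$ be the Dirichlet Laplacian on $Q_\ell(z)^\omega$, let $\phi_z$ be its normalized ground state, and put $f_z=\chi_z\phi_z$. Since $\lambda^z\ge e_N^1$,
\[
h^z-\mu\ge\sigma t\,(1-|\phi_z\ra\la\phi_z|)-CR^{-d-2}.
\]
Inserting this in \eqref{e:loc} with $\chi=\chi_z$ gives $\tr(\chi_z^2\varrho_N)-\la f_z,\varrho_Nf_z\ra\le CR^{-d}$. Thus $\sum_z\la f_z,\varrho_Nf_z\ra\ge1-o(1)$.

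Lemma~\ref{l:agmon}(i) and \eqref{e:loc}, applied to one particle in $Q_\ell(z)$, show that the integral of $\phi_z^2+|\nabla\phi_z|^2$ outside $Q_{\ell/2}(z)$ is at most $Cp^9$. Hence $\|(h-\lambda^z)f_z\|\le p$, where $h$ is the Dirichlet Laplacian on $\Lambda_N^\omega$. The projection $\Pi=1(h\le t_{K_0+1})$ therefore satisfies $\|f_z-\Pi f_z\|\le CR^{d+2}p$. The $f_z$ are orthogonal and have norm at most one, so
\[
\frac1N\sum_{j\le J}n_N^j\ge\tr(\Pi\varrho_N\Pi)\ge\sum_{z\in\cZ}\la\Pi f_z,\varrho_N\Pi f_z\ra\ge1-o(1).\qedhere
\]
\end{proof}

We say that there is \emph{type-III BEC} if the left side of \eqref{e:gbec} is almost surely positive and $\max_jn_N^j/N\to0$ in probability.

\begin{corollary}[Type-III BEC]\label{c:III}
For every $d\ge2$ and all $\nu,r,\rho>0$, there is type-III BEC if and only if
\[
\frac1{N(\ln N)^{2/d}}\ll g_N\ll1 .
\]
In this case generalized BEC is complete and $\|\varrho_N\|\to0$ in probability.
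\end{corollary}

\begin{proof}
Sufficiency follows from Theorems~\ref{t:main} and~\ref{t:gen}, since $n_N^j\le N\|\varrho_N\|$. If the condition fails, then along a subsequence either $g_N$ is bounded away from zero or $g_NN(\ln N)^{2/d}$ is bounded. Apply Theorem~\ref{t:gen} or Theorem~\ref{t:I} along that subsequence.
\end{proof}

\section{Final remarks}\label{s:fin}
\noindent
For $w_N=g_NW$, generalized BEC was known for $g_N\ll(\ln N)/N$ \cite{BKPS26}. Theorem~\ref{t:gen} replaces this by the optimal condition $g_N\ll1$. The proof of \eqref{e:gbec} uses only the positivity and the $L^1$-norm of the potential, so it applies to all bounded even $w_N\ge0$ with $\|w_N\|_1\to0$. Macroscopic occupation was known when $g_NN(\ln N)^{2/d}$ is small \cite{BKP24,BKPS26}. Theorem~\ref{t:I} extends it to all bounded values, although it does not single out one state.

It was asked in \cite{BKPS25} whether type-III BEC occurs for $\|w_N\|_1\gg N^{-1}(\ln N)^{-\gamma}$ with some $\gamma\le2/d$. The example in \cite{BKPS26} has range of order $\ln N$ and $\|w_N\|_1\sim(\ln N)^d/(N\ln\ln N)$, and it lies in the non-percolation regime. For potentials of fixed shape, Corollary~\ref{c:III} gives the exact threshold $\gamma=2/d$ at every intensity. Our result does not contain that example, since its range depends on $N$ and its conclusion holds almost surely rather than in probability.

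Theorem~\ref{t:main} also applies in the thermodynamic limit with a fixed interaction, where it gives
\[
\limsup_{N\to\infty}\EE\|\varrho_N\|\le C\Big(\ln\frac1g\Big)^{-1/(4d)}.
\]
So the limiting condensate fraction tends to $0$ as $g\searrow0$, although it equals $1$ at $g=0$. One expects it to vanish exactly for all sufficiently small fixed $g>0$. We do not prove this: at fixed $g$, our bound on the fraction of particles in resonant or irregular traps is small but positive.

\end{document}
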